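\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\title[Fractional Gaussian fields without heat kernels]{Fractional Gaussian fields on the Sierpi\'nski gasket without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baudoin and Lacaux on H\"older continuous solutions of $(-\Delta)^sX=W$, where $W$ is a white noise on the Sierpi\'nski gasket. It covers their whole range of $s$ and their modulus of continuity, and it starts from the definition of the Dirichlet form. The main step is a comparison of two effective resistances, obtained by taking the minimum of two functions. The argument carries over to Barlow's fractional spaces, including the Sierpi\'nski carpet.
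\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\mathbb R^n$, fractional Brownian fields arise as solutions of
\[
(-\Delta)^sX=W,
\]
with $W$ a white noise and $\frac n4<s<\frac n4+\frac12$; see the survey \cite{LSSW}. Baudoin and Lacaux \cite{BL} solved this equation on the Sierpi\'nski gasket. The purpose of this paper is to give an elementary proof of their main result \cite[Theorem 1.1]{BL}. We state it together with the modulus of continuity obtained in \cite[Section 3.3]{BL}.

\begin{theorem}\label{main}
Let $K$ be the Sierpi\'nski gasket, with Euclidean distance $d$, normalized Hausdorff measure $\mu$ and Laplacian $\Delta$. Put $d_h=\frac{\ln3}{\ln2}$ and $d_w=\frac{\ln5}{\ln2}$, and let $W$ be a white noise on $L^2_0(K,\mu)$. Assume
\[
\frac{d_h}{2d_w}<s<1-\frac{d_h}{2d_w},\qquad\text{and set}\qquad H=sd_w-\frac{d_h}2 .
\]
There is a centered Gaussian field $(X(x))_{x\in K}$ such that, almost surely,
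\begin{equation}\label{modulus}
\sup_{x\ne y}\ \frac{|X(x)-X(y)|}{d(x,y)^H\sqrt{1+|\ln d(x,y)|}}<\infty,
\end{equation}
and such that for every $f$ in the $L^2_0$ domain of $(-\Delta)^s$, almost surely,
\begin{equation}\label{equation}
\int_K(-\Delta)^sf(x)\,X(x)\,d\mu(x)=\int_Kf(x)\,W(dx).
\end{equation}
In particular $X$ is H\"older continuous of every order less than $H$.
\end{theorem}

The difficulty is to bound the variance of $X(x)-X(y)$ by $Cd(x,y)^{2H}$. In \cite{BL} this is deduced from the sub-Gaussian heat kernel estimates of \cite{BP} and from a H\"older bound for the heat semigroup quoted from \cite{ABCRST,Barlow}. The construction there also uses eigenvalue asymptotics, pointwise bounds on Riesz kernels and a Garsia--Rodemich--Rumsey inequality. The closest later work is that of Baudoin and Chen \cite{BC} on the Dirichlet Laplacian. They estimate increments of the resolvent kernel by Barlow's hitting time argument \cite[Theorem 3.40]{Barlow} and a lower heat kernel bound. They then pass from the resolvent to the semigroup, and from the semigroup to $(-\Delta)^{-s}$. The recent account \cite[Theorem 6.1.13]{Tindel} also goes through the semigroup bound. By duality, the variance bound is an embedding of a Sobolev space into a H\"older space, so it also belongs to the theory of function spaces on fractals \cite{StrichartzFS,HZ,CQ}. The decompositions of Cao and Qiu \cite{CQ} avoid heat kernels and rely on complex interpolation.

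Our proof needs none of these tools. Let $R_\lambda$ be the effective resistance between $x$ and $y$ for the form $\cE_\lambda=\cE+\lambda\|\cdot\|_2^2$. If $f(x)=\varphi(x)=1$ and $f(y)=0$, then $\min(|f|,|\varphi|)$ is still $1$ at $x$ and $0$ at $y$, and its $L^2$ norm is at most that of $\varphi$. This gives
\begin{equation}\label{idea}
\frac1{R_\lambda}\le\frac1{R_0}+\cE_\lambda(\varphi).
\end{equation}
Hence $R_0-R_\lambda$ is \emph{quadratic} in $R_0$. This difference controls the low frequencies of $X(x)-X(y)$, while $R_\lambda$ controls the high ones, and one integration gives the variance bound.

Inequality \eqref{idea} takes the place of Barlow's resolvent estimate. The device behind it is classical: it is how subadditivity of capacities is proved \cite[Section 2.1]{FOT}. Our contribution is its use for this problem, which we have not seen elsewhere. The energy estimates and the chaining that accompany it are standard \cite{Kigami,StrichartzBook}, and we include their proofs. The eigenfunction series for $X$ and the cut at the scale $d(x,y)^{d_w}$ are taken from \cite{BL}.

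The paper has three further sections. Section 2 proves the variance bound, which is Theorem \ref{riesz}. Section 3 deduces Theorem \ref{main}. Section 4 extends the proof to the other fractals treated in \cite{BL}.

\section{Increments of Riesz kernels on the Sierpi\'nski gasket}

We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(K,\mu)$, and $L^2_0(K,\mu)$ for the subspace of functions with mean zero. Constants $C$ may change from line to line, and never depend on points, functions or $\lambda$. We set
\[
\alpha=\frac{d_h}{d_w},\qquad\beta=d_w-d_h=(1-\alpha)d_w .
\]
On the gasket, $5^\alpha=3$ and $2^\beta=5/3$.

\subsection{Cells of the gasket}

Let $q_1,q_2,q_3$ be the corners of an equilateral triangle of side $1$, and let $F_i(z)=(z+q_i)/2$. The gasket is the nonempty compact set with $K=\bigcup_iF_i(K)$. An \emph{$n$-cell} is the image of $K$ under a composition of $n$ of these maps, and its \emph{vertices} are the images of $q_1,q_2,q_3$. It has diameter $2^{-n}$ and measure $3^{-n}$. An \emph{edge of level $n$} is a pair of distinct vertices of one $n$-cell. There are $3^{n+1}$ such edges.

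Let $V_n$ be the set of vertices of $n$-cells. These sets increase to a dense set $V_*$. A point of $V_n$ lies in at most two $n$-cells and is a vertex of each. The $n$-cells lie in triangles of the triangular tiling of side $2^{-n}$, so two of them with no common vertex are at distance at least $\frac{\sqrt3}2\,2^{-n}$.

The following chaining lemma will be applied both to functions of finite energy and to the random field.

\begin{lemma}\label{chain}
Let $\gamma>0$ and $\kappa\ge0$. Suppose that $f:V_*\to\mathbb R$ satisfies
\[
|f(p)-f(q)|\le A\,(k+1)^\kappa\,2^{-k\gamma}
\]
for every $k\ge0$ and every edge $\{p,q\}$ of level $k$. Then $f$ extends continuously to $K$, and for $x\ne y$,
\[
|f(x)-f(y)|\le C_{\gamma,\kappa}\,A\,d(x,y)^\gamma\,(1+|\ln d(x,y)|)^\kappa .
\]
\end{lemma}

\begin{proof}
Let $x\in V_*$ lie in an $n$-cell $S_n$. Choose nested cells $S_n\supset S_{n+1}\supset\dots\supset S_m$, with $S_k$ a $k$-cell and $x$ a vertex of $S_m$. Consecutive cells share a vertex. So $x$ is joined to any vertex of $S_n$ by a path with at most one edge of each level $k\ge n$, and no other edges.

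Given $x\neq y$ in $V_*$, let $n$ be the largest integer with $d(x,y)\le2^{-n-1}$, or $n=0$ if $d(x,y)>1/2$. Then $x$ and $y$ lie in $n$-cells with a common vertex, and therefore
\[
|f(x)-f(y)|\le2A\sum_{k\ge n}(k+1)^\kappa2^{-k\gamma}\le CA\,(n+1)^\kappa2^{-n\gamma}.
\]
Since $2^{-n}\le4d(x,y)$ and $n\le|\log_2d(x,y)|$, the bound holds on $V_*$. It extends to $K$ by uniform continuity.
\end{proof}

\subsection{Dirichlet form and energy estimates}

Consider the graph energies
\[
\cE^{(n)}(f)=\Big(\frac53\Big)^n\sum_{\{p,q\}\text{ edge of level }n}(f(p)-f(q))^2 .
\]
We quote only two facts about them, both part of the construction of the Laplacian (see \cite[Chapters 2 and 3]{Kigami} or \cite[Chapter 1]{StrichartzBook}).
\begin{itemize}
\item The sequence $\cE^{(n)}(f)$ is nondecreasing. Its limit $\cE(f)$, with domain $\cF=\{f\in C(K):\cE(f)<\infty\}$, is a regular Dirichlet form on $L^2(K,\mu)$. By definition, $\Delta$ is its generator.
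\item Every function on $V_n$ has a \emph{harmonic extension} $\varphi\in\cF$. It satisfies $\cE(\varphi)=\cE^{(n)}(\varphi)$, and on each $n$-cell it lies between the least and the greatest of its three vertex values.
\end{itemize}
For $\lambda\ge0$ we put $\cE_\lambda(f)=\cE(f)+\lambda\|f\|_2^2$.

\begin{lemma}\label{energy}
There is a constant $C$ such that for all $x,y\in K$ and $f\in\cF$:
\begin{enumerate}
\item[(a)] $(f(x)-f(y))^2\le C\,d(x,y)^\beta\,\cE(f)$;
\item[(b)] $f(x)^2\le C\lambda^{\alpha-1}\cE_\lambda(f)$ for every $\lambda\ge1$;
\item[(c)] for every $\lambda>0$, some $\varphi\in\cF$ has $\varphi(x)=1$ and $\cE_\lambda(\varphi)\le C\lambda^{1-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an edge of level $k$ we have $(f(p)-f(q))^2\le2^{-k\beta}\cE(f)$. So (a) is Lemma \ref{chain} with $\gamma=\beta/2$ and $\kappa=0$.

For $\lambda\ge1$, choose $n$ with $5^n\le\lambda<5^{n+1}$ and an $n$-cell $S$ containing $x$. Note that $(5/3)^n$ is comparable to $\lambda^{1-\alpha}$. By (a), $f(x)^2\le2f(z)^2+C(3/5)^n\cE(f)$ for $z\in S$. Averaging over $S$ gives (b):
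\[
f(x)^2\le2\cdot3^n\|f\|_2^2+C(3/5)^n\cE(f)\le C(3/5)^n\cE_\lambda(f).
\]
For (c), let $\varphi$ be the harmonic extension of the function equal to $1$ at the vertices of $S$ and to $0$ on the rest of $V_n$. Then $0\le\varphi\le1$, $\varphi=1$ on $S$, and $\varphi$ vanishes outside at most four $n$-cells. Hence
\[
\cE_\lambda(\varphi)\le12\,(5/3)^n+4\lambda3^{-n}\le32\,\lambda^{1-\alpha}.
\]
For $\lambda<1$, take $\varphi=1$.
\end{proof}

\subsection{Eigenfunction expansions}\label{spectral}

By (a), (b) and the Arzel\`a--Ascoli theorem, $(\cF,\cE_1)$ embeds compactly in $C(K)$, hence in $L^2(K,\mu)$. So $-\Delta$ has an orthonormal basis of eigenfunctions $\Phi_j\in\cF$, $j\ge0$. By (a) its kernel consists of the constants, so we may take $\Phi_0=1$ and eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. For $f\in\cF$ and $f_j=\langle f,\Phi_j\rangle$,
\begin{equation}\label{parseval}
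\cE_\lambda(f)=\sum_{j\ge0}(\lambda+\lambda_j)f_j^2,\qquad f(x)-f(y)=\sum_{j\ge1}f_j\,(\Phi_j(x)-\Phi_j(y)).
\end{equation}
The second identity holds at all points, because $\sum f_j\Phi_j$ converges for $\cE_1$ and therefore uniformly, by (b).

The $L^2_0$ domain of $(-\Delta)^s$ consists of the $f\in L^2_0(K,\mu)$ with $\sum\lambda_j^{2s}f_j^2<\infty$, and on it $(-\Delta)^sf=\sum_{j\ge1}\lambda_j^sf_j\Phi_j$.

\subsection{H\"older estimate for the Riesz kernels}

The next theorem says that the Riesz kernel $G_s(x,\cdot)=\sum_{j\ge1}\lambda_j^{-s}\Phi_j(x)\Phi_j$ belongs to $L^2_0(K,\mu)$ and is $H$-H\"older as a function of $x$ with values in that space.

\begin{theorem}\label{riesz}
Let $\frac\alpha2<s<1-\frac\alpha2$ and $H=sd_w-\frac{d_h}2$. There is a constant $C$ such that for all $x,y\in K$,
\begin{equation}\label{variance}
\sum_{j\ge1}\lambda_j^{-2s}(\Phi_j(x)-\Phi_j(y))^2\le C\,d(x,y)^{2H},\qquad\sum_{j\ge1}\lambda_j^{-2s}\Phi_j(x)^2\le C .
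\end{equation}
\end{theorem}

Fix $x\ne y$ and put $a_j=(\Phi_j(x)-\Phi_j(y))^2$. For $\lambda\ge0$, define the effective resistance
\[
R_\lambda=\sup\Big\{\frac{(f(x)-f(y))^2}{\cE_\lambda(f)}:\ f\in\cF\text{ nonconstant}\Big\}.
\]
Since $\cF$ separates points, and by Lemma \ref{energy}(a), $0<R_\lambda\le R_0\le Cd(x,y)^\beta$. Moreover
\begin{equation}\label{series}
R_\lambda=\sum_{j\ge1}\frac{a_j}{\lambda+\lambda_j}.
\end{equation}
Indeed, the inequality $\le$ is Cauchy--Schwarz in \eqref{parseval}. For the reverse inequality, take $f=\sum_{j=1}^m(\lambda+\lambda_j)^{-1}(\Phi_j(x)-\Phi_j(y))\Phi_j$ and let $m\to\infty$.

\begin{lemma}\label{key}
If $\varphi\in\cF$ and $\varphi(x)=1$, then $R_0-R_\lambda\le R_0^2\,\cE_\lambda(\varphi)$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $f\in\cF$ satisfy $f(x)=1$ and $f(y)=0$, and set $g=\min(|f|,|\varphi|)$. For all $p,q\in K$,
\[
|g(p)-g(q)|\le\max\big(|f(p)-f(q)|,\,|\varphi(p)-\varphi(q)|\big).
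\]
Squaring and summing over edges, we find that $g\in\cF$ and
\begin{equation}\label{lattice}
\cE(g)\le\cE(f)+\cE(\varphi).
\end{equation}
Also $g(x)=1$, $g(y)=0$ and $\|g\|_2\le\|\varphi\|_2$. Therefore
\[
\frac1{R_\lambda}\le\cE_\lambda(g)\le\cE(f)+\cE_\lambda(\varphi).
\]
Since $\cE$ is quadratic and is unchanged by adding constants, the infimum of $\cE(f)$ over such $f$ is $1/R_0$. This proves \eqref{idea}. Multiply it by $R_0R_\lambda$ and use $R_\lambda\le R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Write $r=d(x,y)\le1$ and $M(\lambda)=\sum_{0<\lambda_j\le\lambda}a_j$. When $0<\lambda_j\le\lambda$, both $\frac1{\lambda+\lambda_j}$ and $\frac1{\lambda_j}-\frac1{\lambda+\lambda_j}$ are at least $\frac1{2\lambda}$. So \eqref{series} gives
\[
M(\lambda)\le2\lambda\,\min(R_\lambda,\ R_0-R_\lambda).
\]
We bound $R_\lambda$ by Lemma \ref{energy}(b), and $R_0-R_\lambda$ by Lemma \ref{key} with the function $\varphi$ of Lemma \ref{energy}(c). This yields
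\[
M(\lambda)\le C\lambda^\alpha\quad(\lambda\ge1),\qquad\qquad M(\lambda)\le Cr^{2\beta}\lambda^{2-\alpha}\quad(\lambda>0).
\]
Let $\Lambda=r^{-d_w}\ge1$. By Tonelli's theorem,
\begin{align*}
\sum_{j\ge1}\lambda_j^{-2s}a_j&=2s\int_0^\infty M(\lambda)\,\lambda^{-2s-1}\,d\lambda\\
&\le Cr^{2\beta}\int_0^\Lambda\lambda^{1-\alpha-2s}\,d\lambda+C\int_\Lambda^\infty\lambda^{\alpha-2s-1}\,d\lambda .
\end{align*}
The first integral converges because $s<1-\frac\alpha2$, and the second because $s>\frac\alpha2$. Since $r^{2\beta}=\Lambda^{2\alpha-2}$, both terms are constant multiples of $\Lambda^{\alpha-2s}=r^{2H}$. This is the first bound.

For $j\ge1$ the function $\Phi_j$ has mean zero, so $\Phi_j(x)^2\le\int_K(\Phi_j(x)-\Phi_j(y))^2\,d\mu(y)$. The second bound follows by integrating the first in $y$.
\end{proof}

\section{Construction of the field on the gasket}\label{field}

\subsection{White noise and definition of the field}

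The white noise $f\mapsto W(f)=\int_Kf\,dW$ is a linear isometry from $L^2_0(K,\mu)$ onto a space of centered Gaussian variables in $L^2(\mathbb P)$. Thus the variables $N_j=W(\Phi_j)$, $j\ge1$, are independent standard Gaussians, and $W(f)=\sum f_jN_j$ in $L^2(\mathbb P)$.

Let $s$ and $H$ be as in Theorem \ref{main}. By Theorem \ref{riesz}, the series
\[
Y(x)=\sum_{j\ge1}\lambda_j^{-s}\,\Phi_j(x)\,N_j=W(G_s(x,\cdot))
\]
converges in $L^2(\mathbb P)$ for every $x\in K$. It defines a centered Gaussian field, and for some constant $\sigma>0$,
\begin{equation}\label{increments}
\mathbb E\big[(Y(x)-Y(y))^2\big]\le\sigma^2d(x,y)^{2H}.
\end{equation}

\subsection{Regularity of the field}

\begin{proposition}
The field $Y$ has a continuous modification $X$ satisfying \eqref{modulus}.
\end{proposition}

\begin{proof}
By \eqref{increments} and the Gaussian tail bound, each edge $\{p,q\}$ of level $k$ satisfies
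\[
\mathbb P\big(|Y(p)-Y(q)|>2\sigma\sqrt{k+1}\,2^{-kH}\big)\le2e^{-2(k+1)}.
\]
There are $3^{k+1}$ such edges and $3<e^2$. By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. On this event the restriction of $Y$ to $V_*$ satisfies the hypothesis of Lemma \ref{chain} with $\gamma=H$, $\kappa=1/2$ and a finite random $A$. Let $X$ be its continuous extension there, and put $X=0$ on the remaining null set. Then \eqref{modulus} holds.

Given $x\in K$, take $x_m\in V_*$ tending to $x$. Then $Y(x_m)$ tends to $X(x)$ almost surely, and to $Y(x)$ in $L^2(\mathbb P)$ by \eqref{increments}. Hence $X(x)=Y(x)$ almost surely.
\end{proof}

\subsection{The weak equation}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{equation} remains. The field $X$ is continuous, so it is jointly measurable. With $Y_m=\sum_{j=1}^m\lambda_j^{-s}N_j\Phi_j$, the second bound in \eqref{variance} and dominated convergence give
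\[
\mathbb E\,\|X-Y_m\|_2^2=\int_K\sum_{j>m}\lambda_j^{-2s}\Phi_j(x)^2\,d\mu(x)\longrightarrow0 .
\]
For $f$ in the $L^2_0$ domain of $(-\Delta)^s$ we have $\langle(-\Delta)^sf,Y_m\rangle=\sum_{j=1}^mf_jN_j$. Letting $m\to\infty$ in $L^2(\mathbb P)$ gives $\langle(-\Delta)^sf,X\rangle=W(f)$.
\end{proof}

\begin{remark}
Taking $f=\Phi_j$ gives one event of probability one on which $\langle X,\Phi_j\rangle=\lambda_j^{-s}N_j$ for all $j\ge1$. By Parseval's identity, \eqref{equation} holds on this event for all $f$ at once, provided $W(f)$ is taken to be the sum of the series $\sum f_jN_j$.
\end{remark}

\section{Extension to other fractals: Barlow fractional spaces}

Let now $(K,d)$ be a compact metric space with a finite Borel measure $\mu$. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(K,\mu)$ whose semigroup $P_t$ has a jointly continuous kernel $p_t$. After rescaling we may suppose $\operatorname{diam}K=\mu(K)=1$. We assume that, for some $d_w\ge2$, $0<d_h<d_w$ and $c,c'>0$,
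\begin{equation}\label{assumption}
\mu(B(x,r))\ge c\,r^{d_h},\qquad p_t(x,y)\ge c\,t^{-d_h/d_w}\exp\Big(-c'\Big(\frac{d(x,y)^{d_w}}t\Big)^{\frac1{d_w-1}}\Big)
\end{equation}
for all $x,y\in K$, $0<r\le1$ and $0<t<1$.

The spaces of \cite[Section 4]{BL}, among them the Sierpi\'nski carpet, are Ahlfors regular and have two-sided heat kernel bounds, so they satisfy \eqref{assumption}. The case $d_h=d_w$ is also allowed there, but then the range of $s$ is empty. The next statement therefore contains \cite[Theorem 4.1]{BL}.

\begin{theorem}
Under these assumptions, the conclusions of Theorem \ref{main} hold for all $\frac{d_h}{2d_w}<s<1-\frac{d_h}{2d_w}$.
\end{theorem}

\begin{proof}
By compactness, regularity and strong locality, $1\in\cF$ and $\cE(1)=0$, so $P_t1=1$. The structure of the gasket was used only for Lemma \ref{energy}, for \eqref{lattice} and for the chaining. We check each in turn.

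\smallskip
\noindent\textbf{Step 1: Lemma \ref{energy}(a) and (b).}
This is the Morrey-type argument of \cite{GHL}. For $f\in\cF$, the spectral theorem gives
\[
\cE(f)\ge\frac1t\langle f-P_tf,f\rangle=\frac1{2t}\iint(f(u)-f(v))^2p_t(u,v)\,d\mu(u)\,d\mu(v).
\]
For $0<r\le1$, take $t=r^{d_w}/2$ and use \eqref{assumption} to get
\[
\iint_{d(u,v)\le3r}(f(u)-f(v))^2\,d\mu(u)\,d\mu(v)\le Cr^{d_w+d_h}\cE(f).
\]
Let $m_r(x)$ be the mean of $f$ on $B(x,r)$. If $d(x,y)\le r$ and $r/2\le\rho\le r$, then Jensen's inequality and the volume bound give
\[
(m_r(x)-m_\rho(y))^2\le Cr^\beta\cE(f).
\]
For continuous $f$, summing over the radii $r,r/2,r/4,\dots$ yields $(f(x)-m_r(x))^2\le Cr^\beta\cE(f)$. The choice $r=d(x,y)$ now gives (a). Since $m_r(x)^2\le Cr^{-d_h}\|f\|_2^2$, the choice $r=\lambda^{-1/d_w}$ gives (b). Continuous functions are $\cE_1$-dense in $\cF$. So by (b) every $f\in\cF$ has a continuous version, and this version satisfies (a) and (b).

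\smallskip
\noindent\textbf{Step 2: Lemma \ref{energy}(c).}
For $\lambda<1$ take $\varphi=1$. For $\lambda\ge1$, let $t=\frac1{2\lambda}$ and $\psi=p_t(x,\cdot)=P_{t/2}\,p_{t/2}(x,\cdot)$. Since $(\lambda+u)e^{-tu}\le2\lambda$ for $u\ge0$, the spectral theorem gives
\[
\cE_\lambda(\psi)\le2\lambda\,\|p_{t/2}(x,\cdot)\|_2^2=2\lambda\,p_t(x,x).
\]
Thus $\varphi=\psi/p_t(x,x)$ has $\varphi(x)=1$ and $\cE_\lambda(\varphi)\le2\lambda/p_t(x,x)\le C\lambda^{1-\alpha}$.

\smallskip
\noindent\textbf{Step 3: Inequality \eqref{lattice}.}
For any Dirichlet form, $h\in\cF$ implies $|h|\in\cF$ and $\cE(|h|)\le\cE(h)$. With $u=|f|$ and $v=|\varphi|$, the parallelogram law then gives
\[
\cE(\min(u,v))+\cE(\max(u,v))=\tfrac12\cE(u+v)+\tfrac12\cE(|u-v|)\le\cE(u)+\cE(v),
\]
which implies \eqref{lattice}. Section \ref{spectral} and the proof of Theorem \ref{riesz} now apply unchanged.

\smallskip
\noindent\textbf{Step 4: Chaining.}
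Take for $V_k$ an increasing sequence of maximal $2^{-k}$-separated sets. The volume bound gives $\#V_k\le C2^{kd_h}$. Call $\{p,q\}\subset V_k$ an edge of level $k$ if $0<d(p,q)\le3\cdot2^{-k}$.

For $x\in V_*=\bigcup_kV_k$, let $x_k$ be a nearest point of $V_k$, so that $x_k=x$ for large $k$. The points $x_{k-1},x_k$ are equal or form an edge of level $k$. If $d(x,y)\le2^{-n}$, then $x_n,y_n$ are equal or form an edge of level $n$. Hence $x$ and $y$ are joined by a path with at most two edges of each level $k\ge n$, and no other edges. This is all that the proof of Lemma \ref{chain} needs.

There are at most $C4^{kd_h}$ edges of level $k$. So Section \ref{field} applies once the factor $2\sigma$ in the tail bound is replaced by $3^Hb\sigma$, where $b>0$ satisfies $e^{b^2/2}>4^{d_h}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCRST} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev, \emph{Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 170.

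\bibitem{Barlow} M. T. Barlow, \emph{Diffusions on fractals}, Lectures on Probability Theory and Statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{BP} M. T. Barlow and E. A. Perkins, \emph{Brownian motion on the Sierpi\'nski gasket}, Probab. Theory Related Fields \textbf{79} (1988), 543--623.

\bibitem{BC} F. Baudoin and L. Chen, \emph{Dirichlet fractional Gaussian fields on the Sierpinski gasket and their discrete graph approximations}, arXiv:2201.03970.

\bibitem{BL} F. Baudoin and C. Lacaux, \emph{Fractional Gaussian fields on the Sierpinski gasket and related fractals}, arXiv:2003.04408.

\bibitem{CQ} S. Cao and H. Qiu, \emph{Sobolev spaces on p.c.f. self-similar sets: critical orders and atomic decompositions}, arXiv:1904.00342.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second edition, de Gruyter, 2011.

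\bibitem{GHL} A. Grigor'yan, J. Hu and K.-S. Lau, \emph{Heat kernels on metric measure spaces and an application to semilinear elliptic equations}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2065--2095.

\bibitem{HZ} J. Hu and M. Z\"ahle, \emph{Potential spaces on fractals}, Studia Math. \textbf{170} (2005), 259--281.

\bibitem{Kigami} J. Kigami, \emph{Analysis on fractals}, Cambridge Tracts in Mathematics 143, Cambridge University Press, 2001.

\bibitem{LSSW} A. Lodhia, S. Sheffield, X. Sun and S. S. Watson, \emph{Fractional Gaussian fields: a survey}, Probab. Surv. \textbf{13} (2016), 1--56.

\bibitem{StrichartzFS} R. S. Strichartz, \emph{Function spaces on fractals}, J. Funct. Anal. \textbf{198} (2003), 43--83.

\bibitem{StrichartzBook} R. S. Strichartz, \emph{Differential equations on fractals: a tutorial}, Princeton University Press, 2006.

\bibitem{Tindel} S. Tindel, \emph{Singular parabolic Anderson models -- From flat space to geometric contexts}, arXiv:2611.11431.

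\end{thebibliography}

\end{document}
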